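\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
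\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Points of small height]{2-descent and points of small height on hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any constant. We show that few odd hyperelliptic curves over a number field have a non-torsion point on their Jacobian of height at most $C$ times the height of the curve: in fixed degree, the proportion is exponentially small in the 2-rank of the class group. Over $\bQ$, the same argument produces a positive proportion of elliptic curves of rank one with regulator greater than $C \log H$, and infinitely many with regulator at least of order $(\log H / \log\log H)^2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field, let $g \geq 1$, and put $n = 2g+1$. A polynomial
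\[ f(x) = x^n + c_1 x^{n-1} + \dots + c_n \in K[x] \]
of non-zero discriminant determines a curve $y^2 = f(x)$ of genus $g$. We write $J_f$ for its Jacobian and $\hh$ for the canonical height attached to the symmetric theta divisor. Let $\cF_K$ be the set of these polynomials modulo the scaling $c_i \mapsto \lambda^{2i} c_i$ $(\lambda \in K^\times)$, and let $\cF_K^0$ be the subset where $c_1 = 0$. We order both sets by the logarithmic height $h(f)$ of weighted projective space, recalled in \S \ref{subsec_notation}.

Elements of the Selmer group $\Sel_2(J_f)$ give orbits in the representation attached to the stable $\bZ/2\bZ$-grading of $\mathfrak{sl}_n$. The reduction theory of this representation has been put to two uses. The first is to count the orbits. In this way Bhargava and Gross \cite{BG13} (over $\bQ$) and Bhargava, Shankar and Wang \cite{BSW26} (in general) showed that the average size of $\Sel_2(J_f)$ is at most 3.

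The second is to bound the heights of rational points from below. For $C > 0$, define
\[ \cS_K(C) = \{ f \in \cF_K \mid \hh(P) \leq C h(f) \text{ for some non-torsion } P \in J_f(K) \}. \]
Thorne \cite{Tho24} attaches to each stable orbit a reduction covariant. Laga and Thorne \cite{LT24, LT25} prove that these covariants equidistribute, whereas the covariant of a small point lies in the cusp. They deduce a statistical form of the Lang--Silverman conjecture: in our normalisation, $\cS_\bQ(C)$ meets $\cF_\bQ^0$ in a set of density 0 whenever $C < 3g-1$. For $g = 1$, Le Boudec \cite{LB19} had reached $C < 7/2$ by analytic methods.

The truth should be that $\cS_K(C)$ has density 0 for \emph{every} $C$. Indeed, the Birch--Swinnerton-Dyer formula suggests that a typical generator has height exponential in $h(f)$. The difficulty is that a 2-covering divides the height of a point only by a fixed factor. To treat large $C$ in the same way one would have to count $N$-coverings for large $N$, and gradings are known to parametrise these only for a few small $N$.

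Our first main result holds for all $C$, and needs no orbit count beyond the one for 2-coverings.

\begin{theorem}\label{thm_A}
There is a constant $a > 0$, depending only on $g$, with the following property. Let $K$ be a number field such that $\rho = \dim_{\bF_2} \Cl_K[2]$ is at least $a [K : \bQ]$. Then for every $C \geq 2$, the upper density of $\cS_K(C)$ in $\cF_K$ is at most
\[ 4 \exp\left( - \frac{\rho}{a \, C \log C} \right). \]
\end{theorem}

For example, fix $g$, $C$ and $\epsilon > 0$. By genus theory, $100\%$ of quadratic fields $K$ have the property that $\cS_K(C)$ has upper density less than $\epsilon$. We do not prove that the density is exactly 0 for any one field, and Theorem \ref{thm_A} says nothing when $K = \bQ$.

Our second main result concerns $\bQ$, and allows $C$ to grow with the curve. Let $\cF^0_\bQ(X)$ denote the set of $f \in \cF_\bQ^0$ with $h(f) \leq \log X$.

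\begin{theorem}\label{thm_B}
Let $s \geq 0$ be an integer such that the $f \in \cF_\bQ^0$ with $\dim \Sel_2(J_f) = s$ have positive lower density. Then there is a constant $a > 0$ with the following property. Suppose that $X$ is sufficiently large and that
\[ 2 \leq C \leq \frac{\log X}{a (\log \log X)^2}. \]
Then for a proportion at least $\exp(-a C (\log C)^2)$ of the elements $f \in \cF^0_\bQ(X)$, the polynomial $f$ is irreducible, $\dim \Sel_2(J_f) = s$, and every non-torsion $P \in J_f(\bQ)$ satisfies $\hh(P) > C \log X$.
\end{theorem}

When $g = 1$ we may take $s = 1$. The 2-converse theorem of the recent preprint \cite{OAI26}, which we use nowhere else, then shows that these curves do have points of infinite order. Write $H(E) = \max(4|A|^3, 27B^2)$ for the usual height of an elliptic curve $E : y^2 = x^3 + Ax + B$.

\begin{corollary}\label{cor_C}
\begin{enumerate}
\item For every $C$, a positive proportion of elliptic curves $E / \bQ$, ordered by height, have rank one and a generator $P$ with $\hh(P) > C \log H(E)$.
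\item There are a constant $c > 0$ and infinitely many elliptic curves $E / \bQ$ of rank one whose generator satisfies
\[ \hh(P) \geq c \left( \frac{\log H(E)}{\log \log H(E)} \right)^2. \]
\end{enumerate}
\end{corollary}

Here is the idea of the proofs. Suppose that many quadratic twists of $J_f$ have a small point. These points are mutually orthogonal vectors in the Mordell--Weil lattice over a multiquadratic extension $L/K$, with Galois group $\Gamma$ say. If $L$ is well chosen, this lattice embeds in $\bZ[\Gamma]^s$ with no 2-torsion in the cokernel, where $s$ is the 2-Selmer rank \emph{over $K$}. The pigeonhole principle then yields $2^r$ of the small points whose sum is divisible by $2^r$ in the lattice. The quotient is smaller than the original points by a factor $2^r$, and for large $r$ this contradicts even a weak bound of Lang--Silverman type. Thus most twists of $J_f$ have no small point. To obtain Theorem \ref{thm_A}, we observe that unramified twists preserve $h$, so that a statement about most twists of most curves is a statement about most curves.

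Several ingredients have antecedents. Relations among twists indexed by a cube are central to Smith's work on $2^\infty$-Selmer groups \cite{Smi22}, and the divisibility of sums of points over genus fields is central to Tian's work on Heegner points \cite{Tia14}. Twists which leave the 2-Selmer group unchanged were studied by Mazur and Rubin \cite{MR10}, and were exploited by Kriz and Li \cite{KL19}. Our weak lower bound is proved with local heights, in the tradition of \cite{HS88}.

\subsection{Outline} In \S \ref{sec_lattices}, we bound the number of short eigenvectors in a lattice with an action of an elementary abelian 2-group. In \S \ref{sec_descent}, we apply this to Mordell--Weil lattices. In \S \ref{sec_height} we prove the weak lower bound for $\hh$, under conditions on $f$ which are shown in \S \ref{sec_counting} to hold almost always. The results stated above are proved in \S \ref{sec_proofs}.

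\subsection{Notation}\label{subsec_notation}

If $v$ is a place of a number field $K$, then $|\cdot|_v$ extends the standard absolute value of $\bQ_v$, and $n_v = [K_v : \bQ_v]/[K : \bQ]$. If $v$ is finite, $\cO_v$ is the ring of integers of $K_v$ and $q_v$ is the size of its residue field.

Let $B = \Spec \bZ[c_1, \dots, c_n]$ be the space of monic polynomials of degree $n$, let $\Delta$ be the discriminant, and let $B^s \subset B$ be the locus where $\Delta \neq 0$. We write $\lambda \cdot f$ for the polynomial with coefficients $\lambda^{2i} c_i$. If $v$ is infinite, we call $f \in B^s(K_v)$ normalised if $\max_i |c_i|_v^{1/2i} = 1$. If $v$ is finite, we call $f$ normalised if it is integral and $\lambda \cdot f$ is non-integral for all $\lambda \in K_v$ with $|\lambda|_v > 1$.

Given $f \in B^s(K)$, write $f = \lambda_v \cdot f_v$ with $\lambda_v \in K_v^\times$ and $f_v$ normalised. We set
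\[ h(f) = \sum_v n_v \log |\lambda_v|_v, \qquad \cF_K(X) = \{ f \in \cF_K \mid h(f) \leq \log X \}. \]
Densities are computed in the sets $\cF_K(X)$ as $X \to \infty$. For finite $v$, put $\delta_v(f) = \ord_v \Delta(f_v)$. Let $T(f)$ be the set of finite places $v$ such that $v | 2$ or $\delta_v(f) \geq 2$.

If $\chi$ is the character of $K(\sqrt{d})/K$, then $f^\chi \in \cF_K$ is the class of the polynomial with coefficients $d^i c_i$. Its Jacobian is the twist of $J_f$ by $\chi$. If $v$ is infinite, or if $\chi$ is unramified at $v$ (so that $\ord_v d$ is even), then this twisting multiplies $|\lambda_v|_v$ by $|d|_v^{1/2}$ and leaves $|\Delta(f_v)|_v$ unchanged.

\section{Short eigenvectors in lattices}\label{sec_lattices}

We will need the following standard form of the cube lemma of Hilbert and Szemer\'edi.

\begin{lemma}\label{lem_cube}
Let $r \geq 1$, and let $S$ be a subset of density $\alpha$ in an $\bF_2$-vector space $Y$ of dimension $\rho$. If $S$ contains no affine subspace of dimension $r$, then $\alpha \leq 2^{2 - \rho/2^r}$.
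\end{lemma}
\begin{proof}
This is clear if $|S| \leq 1$, and so if $r = 1$. Otherwise there are at least $|S|^2/2$ ordered pairs of distinct elements of $S$. Hence there is $y \neq 0$ such that $S \cap (S + y)$ has density at least $\alpha^2/2$. The image of this set in $Y / \langle y \rangle$ has the same density, and contains no affine subspace of dimension $r-1$. By induction on $r$,
\[ \alpha^2 \leq 2^{3 - (\rho-1)/2^{r-1}} \leq 2^{4 - \rho/2^{r-1}}. \qedhere \]
\end{proof}

\begin{theorem}\label{thm_lattice}
Let $\Gamma \cong (\bZ/2\bZ)^\rho$ act by isometries on a Euclidean lattice $M$. Suppose that $\dim_{\bF_2} (M/2M)^\Gamma \leq s$, and that $\|x\|^2 \geq \mu > 0$ for all non-zero $x \in M$. Let $r \geq 1$, and let $S$ be the set of characters $\chi : \Gamma \to \{\pm 1\}$ such that $M$ contains a non-zero $\chi$-eigenvector $x$ with $\|x\|^2 < 2^r \mu$. Then
\[ |S| / |\Gamma| \leq 2^{2 + rs - \rho/2^r}. \]
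\end{theorem}
\begin{proof}
Choose a homomorphism $\ell : M \to \bZ^s$ whose reduction modulo 2 is injective on $(M/2M)^\Gamma$. We claim that for $x \in M$,
\begin{equation}\label{eqn_divisible}
\ell(\gamma x) \in 2^r \bZ^s \text{ for all } \gamma \in \Gamma \quad \Longrightarrow \quad x \in 2^r M.
\end{equation}
Consider the subspace of $M/2M$ on which all the maps $\ell \circ \gamma$ vanish modulo 2. It is $\Gamma$-stable and has no non-zero fixed vector. Since $\Gamma$ is a 2-group, it is 0. This proves the claim for $r = 1$, and the general case follows by repeated division by 2.

For each $\chi \in S$, choose an eigenvector $x_\chi$ as in the statement. The class of $\ell(x_\chi)$ modulo $2^r$ takes at most $2^{rs}$ values. If the asserted inequality fails, then by Lemma \ref{lem_cube} this class takes a constant value $b$ on some affine subspace $W \subset S$ of dimension $r$.

Let $x = \sum_{\chi \in W} x_\chi$. For each $\gamma \in \Gamma$, the sum $\sum_{\chi \in W} \chi(\gamma)$ is 0 or $\pm 2^r$. Therefore
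\[ \ell(\gamma x) = \sum_{\chi \in W} \chi(\gamma) \ell(x_\chi) \equiv b \sum_{\chi \in W} \chi(\gamma) \equiv 0 \pmod{2^r}, \]
and (\ref{eqn_divisible}) shows that $2^{-r} x \in M$. Eigenvectors for distinct characters are orthogonal, so
\[ 0 < \| 2^{-r} x \|^2 = 4^{-r} \sum_{\chi \in W} \| x_\chi \|^2 < \mu. \]
This is a contradiction.
\end{proof}

\begin{remark}
The model for this argument is $M = \bZ[\Gamma]$, with the elements of $\Gamma$ as an orthonormal basis. Here $s = \mu = 1$, while every non-zero eigenvector has squared length at least $|\Gamma|$.
\end{remark}

\section{Descent in multiquadratic extensions}\label{sec_descent}

For $f \in B(R)$, with $R$ a $\bZ[1/2]$-algebra, let $\cC_f$ be the projective curve over $R$ obtained by glueing $y^2 = f(x)$ to $z^2 = t^{n+1} f(1/t)$. As $n$ is odd, its fibres are geometrically integral. The section $\infty$, given by $t = z = 0$, lies in the smooth locus.

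\begin{lemma}\label{lem_neron}
Let $f \in B^s(K)$, and let $v \nmid 2$ be a finite place at which the reduction of $f_v$ has at least $n-1$ distinct roots. (This holds if $\delta_v(f) \leq 1$.) Then $\Pic^0_{\cC_{f_v}/\cO_v}$ is the identity component of the N\'eron model of $J_f$, and the geometric component group has order $\max(1, \delta_v(f))$.
\end{lemma}
\begin{proof}
If the reduction has at most $n-2$ distinct roots, then the Sylvester matrix of $f_v, f_v'$ has corank at least 2 modulo $v$, so $\delta_v(f) \geq 2$. If it has $n$ distinct roots, then $\cC_{f_v}$ is smooth. If it has $n-1$, then Hensel's lemma shows that $\cC_{f_v}$ is semistable, with a single node, of thickness $\delta_v(f)$. The dual graph of the minimal resolution is then a cycle of length $\delta_v(f)$, and we apply \cite[\S 9.6 and \S 9.7, Corollary 2]{BLR90}.
\end{proof}

\begin{defn}\label{def_admissible}
Let $L/K$ be a finite Galois extension whose group $\Gamma$ is killed by 2. We say that $L$ is admissible for $f$ if each place $v$ of $K$ satisfies one of the following conditions:
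\begin{enumerate}
\item $v$ splits completely in $L$.
\item $v$ is finite, $v \notin T(f)$, and $v$ is unramified in $L$.
\item $v$ is finite, $v \nmid 2$, and $f$ is irreducible over $K_v$.
\end{enumerate}
\end{defn}

If $L$ is admissible for $f$, then it is admissible for $f^\chi$, for each character $\chi$ of $\Gamma$.

\begin{proposition}\label{prop_control}
If $f$ is irreducible over $K$ and $L$ is admissible for $f$, then restriction gives an isomorphism $\Sel_2(J_f / K) \cong \Sel_2(J_f / L)^\Gamma$.
\end{proposition}
\begin{proof}
Write $J = J_f$. The Galois module $J[2]$ is the module of sets of roots of $f$ of even cardinality. So if $f$ is irreducible over a field $F$, then $J(F)[2] = 0$. It follows that $J(F')[2] = 0$ for every Galois extension $F'/F$ of 2-power degree.

In particular $J(L)[2] = 0$, and restriction identifies $H^1(K, J[2])$ with $H^1(L, J[2])^\Gamma$. Suppose that $\xi \in H^1(K, J[2])$ restricts to a Selmer element, and let $w | v$ be a place of $L$. Then the image of $\xi$ in $H^1(K_v, J)$ lies in $H^1(L_w / K_v, J(L_w))$. It suffices to show that this group vanishes in each case of Definition \ref{def_admissible}.

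The first case is trivial. In the second, the group embeds in the first cohomology of the residue field with coefficients in the component group \cite[Ch.\ I, Proposition 3.8]{Mil06}, and the component group is trivial by Lemma \ref{lem_neron}. In the third, the profinite group $J(L_w)$ has no 2-torsion and has an open pro-$p$ subgroup with $p$ odd. It is therefore uniquely 2-divisible.
\end{proof}

\begin{theorem}\label{thm_twists}
Let $f \in B^s(K)$ be irreducible, let $s = \dim \Sel_2(J_f)$, and let $L/K$ be admissible for $f$, with group $\Gamma$ of order $2^\rho$. Suppose that $\hh(Q) \geq \mu > 0$ for all non-torsion $Q \in J_f(L)$. Then:
\begin{enumerate}
\item $\dim \Sel_2(J_{f^\chi}) = s$ for every character $\chi$ of $\Gamma$.
\item For each $r \geq 1$, the proportion of characters $\chi$ such that $J_{f^\chi}(K)$ has a non-torsion point of height less than $2^r \mu$ is at most $2^{2 + rs - \rho/2^r}$.
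\end{enumerate}
\end{theorem}
\begin{proof}
The twisting isomorphism $J_{f^\chi} \cong J_f$ is defined over $L$, and its restriction to the 2-torsion is defined over $K$. The first part thus follows from Proposition \ref{prop_control}.

For the second, let $M$ be the quotient of $J_f(L)$ by its torsion subgroup, equipped with the $\Gamma$-invariant positive definite form $\hh$. The torsion has odd order, so the Kummer map embeds $M/2M$ equivariantly in $\Sel_2(J_f/L)$. Hence $\dim (M/2M)^\Gamma \leq s$. The twisting isomorphism preserves $\hh$, and sends non-torsion points of $J_{f^\chi}(K)$ to non-zero $\chi$-eigenvectors in $M$. Now apply Theorem \ref{thm_lattice}.
\end{proof}

\section{A lower bound for the canonical height}\label{sec_height}

To use Theorem \ref{thm_twists} we need a value of $\mu$ proportional to $h(f)$. The size of the constant is unimportant, but it must not depend on $K$ or $L$.

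Let $\cC$ be the universal curve over $B_{\bZ[1/2]}$, and let $\cJ$ be its relative $\Pic^0$. This is a smooth group scheme of finite type with geometrically connected fibres \cite[\S 9.3]{BLR90}. Let $\cP$ be the universal line bundle on $\cC \times \cJ$, and let $\pi$ be the projection to $\cJ$. Since $\cP((g-1)\infty)$ has Euler characteristic 0 on the fibres of $\pi$, the line bundle
\[ \cL = \det R\pi_\ast \big( \cP((g-1)\infty) \big)^{-1} \]
has a canonical section $\theta$. On each Jacobian $J_f$, this section cuts out the symmetric theta divisor $\Theta$. By Serre duality, the restriction of $\cL^{-1}$ to the zero section is generated by
\[ \omega = \bigwedge_{0 \leq 2i < g} x^i \; \otimes \bigwedge_{0 \leq 2i < g} x^i \frac{dx}{y}. \]
We use $\omega$ to rigidify $\cL$.

On the generic fibre there is a unique isomorphism $\phi : [2]^\ast \cL \to \cL^{\otimes 4}$ of rigidified line bundles. It extends to an isomorphism on $\cJ$. Indeed, $\cJ$ is regular and its fibres are integral, so the divisor of $\phi$ is pulled back from the base. Restriction to the zero section shows that this divisor is 0.

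Let $v$ be a place of $K$, and let $f \in B^s(K_v)$. Over $J_f(\overline{K}_v)$, the bundle $\cL$ has a unique locally bounded metric $\| \cdot \|_f$ for which $\phi$ is an isometry. For $Q \notin \Theta$, put $\Lambda_v(f, Q) = - \log \| \theta(Q) \|_f$. If $f \in B^s(K)$, if $L/K$ is finite, and if $Q \in J_f(L)$ does not lie on $\Theta$, then
\begin{equation}\label{eqn_local_global}
\hh(Q) = \sum_w n_w \Lambda_w(f, Q),
\end{equation}
the sum running over the places of $L$. See \cite[\S 9.5]{BoGu06} for these facts, and \cite[\S\S 2.6--2.7]{BoGu06} for the notions of boundedness used here.

\begin{lemma}\label{lem_local}
\begin{enumerate}
\item Identify $J_f$ with $J_{\lambda \cdot f}$ using $(x, y) \mapsto (\lambda^2 x, \lambda^n y)$. Then
\[ \Lambda_v(\lambda \cdot f, Q) = \Lambda_v(f, Q) + \tfrac{1}{2} g(g+1) \log |\lambda|_v. \]
\item If $\Omega \subset B^s(K_v)$ is compact, then $\Lambda_v(f, Q)$ is bounded below, uniformly for $f \in \Omega$ and $Q \in J_f(\overline{K}_v) - \Theta$.
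\item Suppose that $v \nmid 2$ is finite, that $f$ is integral, and that $Q \notin \Theta$ extends to a point of $\cJ_f$ over the ring of integers of $\overline{K}_v$. Then $\Lambda_v(f, Q) \geq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identification in (1) respects $\cL$ and $\theta$, and gives $\omega_{\lambda \cdot f} = \lambda^{e} \omega_f$, where
\[ e = \sum_{0 \leq 2i < g} (4i + 2 - n) = - \tfrac{1}{2} g (g+1). \]
The two canonical metrics are proportional, and the dual of each gives norm 1 to the corresponding generator $\omega$. Hence $\| \cdot \|_{\lambda \cdot f} = |\lambda|_v^{e} \| \cdot \|_f$, which proves (1).

For the other two parts, let $Z \subset J_f(\overline{K}_v)$ be a set stable under $[2]$. Let $\| \cdot \|$ be a metric on $\cL|_Z$ such that $u = \log (\| \cdot \| / \| \cdot \|_f)$ is bounded. Suppose that $| \log \| \phi \| | \leq c$ on $Z$. Then $|u(2Q) - 4u(Q)| \leq c$, and taking suprema gives $|u| \leq c/3$.

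For (2), fix a locally bounded metric on $\cL$ over the $K_v$-variety $\cJ|_{B^s}$. This variety is proper over $B^s$, so its set of $\overline{K}_v$-points lying over $\Omega$ is bounded. Thus $| \log \| \phi \| |$ and $\| \theta \|$ are bounded on this set, and we apply the previous paragraph to each fibre.

For (3), take $Z$ to be the set of integral points of $\cJ_f$, with the metric defined by the model $\cL$. The function $u$ is bounded, since $\cJ_f$ is covered by finitely many affine opens on which $\cL$ is trivial. As $\phi$ is an isomorphism on $\cJ_f$, we can take $c = 0$. So $\| \theta(Q) \|_f = \| \theta(Q) \| \leq 1$.
\end{proof}

\begin{lemma}\label{lem_multiple}
There is an integer $k_0$, depending only on $g$, with the following property. If $f \in B^s(\overline{\bQ})$, $J_f$ is simple, and $Q \in J_f(\overline{\bQ})$ is non-torsion, then $kQ \notin \Theta$ for some $1 \leq k \leq k_0$.
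\end{lemma}
\begin{proof}
The conditions $\theta(Q) = \theta(2Q) = \dots = \theta(kQ) = 0$ define a decreasing sequence of closed subsets of the Noetherian scheme $\cJ$. Choose $k_0$ so that the sequence is constant for $k \geq k_0$. If the conclusion fails, then all positive multiples of $Q$ lie on $\Theta$. Their Zariski closure is then a proper algebraic subgroup of $J_f$ of positive dimension, which is impossible.
\end{proof}

\begin{defn}\label{def_regular}
Let $\Sigma$ be a finite set of places of $K$, containing the infinite places and those dividing $n(n-1)$, and let $\eta > 0$. We say that $f \in \cF_K$ is $(\Sigma, \eta)$-regular if the following conditions hold:
\begin{enumerate}
\item The Galois group of $f$ over $K$ is $S_n$.
\item $|\Delta(f_v)|_v \geq \eta$ for each $v \in \Sigma$.
\item For each $v \notin \Sigma$, the reduction of $f_v$ has at least $n-1$ distinct roots.
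\item $\sum_{v \in T(f) - \Sigma} \delta_v(f) \leq 2n^2$.
\end{enumerate}
\end{defn}

The last condition implies that $|T(f) - \Sigma| \leq n^2$.

\begin{proposition}\label{prop_lower_bound}
There is a constant $\kappa \in (0, 1)$, depending only on $g$, with the following property. Let $f \in \cF_K$ be $(\Sigma, \eta)$-regular, with $h(f)$ sufficiently large in terms of $g$, $K$, $\Sigma$ and $\eta$. Let $L/K$ be any finite extension which is unramified at the places $v$ with $\delta_v(f) > 0$. Then $\hh(Q) \geq \kappa h(f)$ for every non-torsion $Q \in J_f(L)$.
\end{proposition}
\begin{proof}
The variety $J_f$ is geometrically simple. This is clear if $g = 1$, and if $g \geq 2$ then condition (1) forces its geometric endomorphism ring to be $\bZ$ \cite{Zar00}. Put $N = (2n^2)!$. By Lemma \ref{lem_multiple}, there is $1 \leq k \leq k_0$ such that $Q' = kNQ \notin \Theta$.

Let $w$ be a place of $L$ above a place $v \notin \Sigma$. If $\delta_v(f) = 0$ then $\cJ_{f_v}$ is proper. If $\delta_v(f) > 0$ then $L_w / K_v$ is unramified, so Lemma \ref{lem_neron} shows that $N$ kills the component group over $L_w$. In either case $Q'$ extends to an integral point of $\cJ_{f_v}$, and so $\Lambda_w(f_v, Q') \geq 0$.

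If $v \in \Sigma$, then $f_v$ lies in a compact subset of $B^s(K_v)$ depending only on $\eta$. So (\ref{eqn_local_global}) and Lemma \ref{lem_local} give
\[ (kN)^2 \hh(Q) = \tfrac{1}{2} g(g+1) h(f) + \sum_v \sum_{w | v} n_w \Lambda_w(f_v, Q') \geq h(f) - c, \]
where $c$ depends only on $g$, $K$, $\Sigma$ and $\eta$. When $h(f) \geq 2c$, we can take $\kappa = \frac{1}{2} (k_0 N)^{-2}$.
\end{proof}

\section{Counting regular curves}\label{sec_counting}

Everything in this section applies to both $\cF_K$ and $\cF_K^0$; in the second case the variable $c_1$ is omitted. Let $m = [K : \bQ]$, and let $D$ be the sum of the weights $2i$ of the variables $c_i$.

We use the following standard facts about points of weighted projective space, for which see \cite{Den98}, \cite[\S 2]{BSW26} and \cite{Phi22}.
\begin{itemize}
\item $|\cF_K(X)|$ is asymptotic to a positive multiple of $X^{mD}$.
\item There is $b > 0$, depending on $K$, such that each element of $\cF_K(X)$ has a representative in the box
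\[ \cB(X) = \{ f \in B(\cO_K) \mid |c_i|_v \leq (bX)^{2i} \text{ for all } i \text{ and all } v | \infty \}. \]
\item For finitely many finite places $v$, let $Z_v \subset B(\cO_v)$ be an $\cO_v^\times$-stable set defined by congruences. Then the conditions $f_v \in Z_v$ are asymptotically independent, and each has density at most $\vol(Z_v)/(1 - q_v^{-D})$, where $\vol B(\cO_v) = 1$.
\end{itemize}

We also need some elementary properties of $\Delta$. We have $\Delta(f) = \pm n^n \prod_\xi f(\xi)$, where $\xi$ runs over the roots of $f'$. So $\Delta$ has degree $n-1$ in $c_n$, with leading coefficient $\pm n^n$. Let $R$ be its discriminant with respect to $c_n$, a polynomial in the remaining variables. Let $v \nmid n(n-1)$ be a finite place.

The polynomial $R$ is non-zero modulo $v$, because $x^n - nx$ has $n-1$ distinct critical values. If the reduction of $f \in B(\cO_v)$ has at most $n-2$ distinct roots, then two of the factors $f(\xi)$ vanish modulo $v$, so $v$ divides both $\Delta$ and $R$. If $v \nmid R$, then by Hensel's lemma the condition $\ord_v \Delta \geq 2$ confines $c_n$ to at most $n-1$ classes modulo $v^2$. It follows that
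\begin{equation}\label{eqn_volume}
\vol \{ f \in B(\cO_v) \mid \ord_v \Delta(f) \geq 2 \} = O_g(q_v^{-2}).
\end{equation}

\begin{lemma}\label{lem_mean}
There is $a_1 \geq 1$, depending only on $g$, such that for every finite set $\Sigma$ of places, the mean value of $2^{|T(f) \cap \Sigma|}$ on $\cF_K$ is at most $a_1^m$.
\end{lemma}
\begin{proof}
The mean is $\prod_v (1 + \pi_v)$, where $v$ runs over the finite places in $\Sigma$ and $\pi_v$ is the density of the condition $v \in T(f)$. At most $mn$ places divide $n(n-1)$. For the others we use (\ref{eqn_volume}) and the bound $\sum_v q_v^{-2} \leq m$.
\end{proof}

\begin{proposition}\label{prop_regular}
For each $\epsilon > 0$ there is a pair $(\Sigma, \eta)$ such that the elements of $\cF_K$ which are not $(\Sigma, \eta)$-regular have upper density less than $\epsilon$.
\end{proposition}
\begin{proof}
Implied constants in this proof may depend on $K$ and $g$. Since $|\cB(X)| \ll |\cF_K(X)|$, it is enough to bound proportions in $\cB(X)$.

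Two distinct elements of $\cO_K$ which are congruent modulo an ideal $\mathfrak{a}$ differ by at least $(N\mathfrak{a})^{1/m}$ at some infinite place. So a residue class modulo $\mathfrak{a}$ contains a proportion
\begin{equation}\label{eqn_class}
\ll 1 / \min(N \mathfrak{a}, X^{2m})
\end{equation}
of the possible values of each coefficient $c_i$.

First consider the places $v \notin \Sigma$ with $q_v \leq X^m$. By (\ref{eqn_volume}) and (\ref{eqn_class}), the proportion of $f \in \cB(X)$ with $\ord_v \Delta(f) \geq 2$ at one of these places is $\ll \sum_{v \notin \Sigma} q_v^{-2}$. We fix $\Sigma$ so that this is as small as we wish.

Next consider the places $v \notin \Sigma$ with $q_v > X^m$. The proportion of $f$ with $R = 0$ tends to 0. If we fix $c_1, \dots, c_{n-1}$ with $R \neq 0$, then only $O(1)$ of these places divide $R$. For each of them, the condition $v | \Delta$ holds for a proportion $\ll X^{-m}$ of the values of $c_n$, by (\ref{eqn_class}). So outside a proportion tending to 0, the reduction of $f$ has at least $n-1$ distinct roots at all of these places. Moreover $|N_{K/\bQ} \Delta(f)| \ll X^{2n(n-1)m}$. If $\Delta(f) \neq 0$ and $X$ is large, the sum of $\ord_v \Delta(f)$ over these places is therefore at most $2n^2$.

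An integral polynomial whose reduction has at least $n-1$ distinct roots is normalised. So we have dealt with conditions (3) and (4) of Definition \ref{def_regular}.

For (2), note that if $f \in \cB(X)$ then $|\Delta(f_v)|_v \geq |\Delta(f)|_v$ for finite $v$, while $|\Delta(f_v)|_v \geq |\Delta((bX)^{-1} \cdot f)|_v$ for infinite $v$. The zero set of $\Delta$ has measure 0 at each of the finitely many places of $\Sigma$. So the upper density of those $f$ which fail (2) tends to 0 with $\eta$.

Finally, each squarefree factorisation type occurs modulo $v$ with probability bounded away from 0, for all large $q_v$. By the Chinese remainder theorem, the Galois group of almost every $f$ meets every conjugacy class of $S_n$, and so equals $S_n$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Unramified twists}

We will use \cite[Theorem 5]{BSW26}, which states that for every number field $K$,
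\begin{equation}\label{eqn_selmer}
\limsup_{X \to \infty} \frac{1}{|\cF_K(X)|} \sum_{f \in \cF_K(X)} | \Sel_2(J_f) | \leq 3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_A}]
By class field theory, $\cX = \Hom(\Cl_K, \{ \pm 1 \})$ is the group of quadratic characters which are unramified at the finite places and split at the infinite ones. It has order $2^\rho$, and acts on $\cF_K$ by twisting. By \S \ref{subsec_notation} and the product formula, this action preserves $h(f)$ and $T(f)$.

Let $\cX_f \subset \cX$ be the subgroup of characters which are split at every place of $T(f)$, and let $L_f / K$ be the extension that it cuts out. Then $L_f$ is admissible for $f$, and $\cX_f$ has rank at least $\rho - |T(f)|$. Let $\beta(f)$ be the proportion of $\chi \in \cX_f$ such that $f^\chi \in \cS_K(C)$. Since $\cX_f$ is constant on each $\cX$-orbit, we have
\begin{equation}\label{eqn_average}
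| \cS_K(C) \cap \cF_K(X) | = \sum_{f \in \cF_K(X)} \beta(f).
\end{equation}

Let $r \geq 1$ be the least integer such that $2^r \kappa > C$, and put $u = 1/(r 2^r)$. Let $\epsilon > 0$, and choose $(\Sigma, \eta)$ as in Proposition \ref{prop_regular}. Write
\[ s(f) = \dim \Sel_2(J_f), \qquad t(f) = |T(f) \cap \Sigma| + n^2. \]
For all but finitely many $(\Sigma, \eta)$-regular $f$, Proposition \ref{prop_lower_bound} allows us to apply Theorem \ref{thm_twists} to $L_f$ with $\mu = \kappa h(f)$. As $h(f^\chi) = h(f)$ and $|T(f)| \leq t(f)$, we obtain
\[ \beta(f) \leq 2^{2 + r s(f) - (\rho - t(f))/2^r}. \]
Since $\beta(f) \leq 1$, it follows that
\[ \beta(f) \leq \beta(f)^{1/2r} \leq 2 \cdot 2^{s(f)/2} \, 2^{u t(f)/2} \, 2^{-u\rho/2} \leq \big( 2^{s(f)} + 2^{u t(f)} \big) 2^{-u \rho/2}. \]

Let $a_2 = 2^{n^2} a_1$. By Lemma \ref{lem_mean} and Jensen's inequality, the mean of $2^{u t(f)}$ is at most $a_2^{mu}$. Combining this with (\ref{eqn_selmer}) and (\ref{eqn_average}), and letting $\epsilon \to 0$, we see that $\cS_K(C)$ has upper density at most
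\[ (3 + a_2^{mu}) \, 2^{-u \rho/2}. \]
If $2^{\rho/4} \geq a_2^m$, this is at most $4 \cdot 2^{-u\rho/4}$. Finally, $\kappa$ depends only on $g$, so $1/u = O_g(C \log C)$. The theorem follows.
\end{proof}

\subsection{Twists over $\bQ$}

We identify $\cF_\bQ^0(X)$ with the set of $f \in B^s(\bQ)$ which are normalised at every prime and satisfy $c_1 = 0$ and $|c_i| \leq X^{2i}$.

\begin{proof}[Proof of Theorem \ref{thm_B}]
By Proposition \ref{prop_regular}, we can fix $(\Sigma, \eta)$ such that the set $\cE$ of $(\Sigma, \eta)$-regular $f \in \cF^0_\bQ$ with $\dim \Sel_2(J_f) = s$ has positive lower density. Implied constants below may depend on $\cE$, but not on $C$ or $X$.

Let $r$ be the least integer such that $2^r \kappa > 4C$. Put
\[ \rho = 2^r (rs + 3), \qquad N = 4n \big( \rho + 3 (|\Sigma| + n^2) \big) + N_0, \]
where the constant $N_0$ will be chosen shortly. Let $p_1, \dots, p_N$ be the first $N$ primes greater than $n$, and let $\Pi$ be their product. Then $N \ll C \log C$, and so
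\begin{equation}\label{eqn_Pi}
\log \Pi \ll C (\log C)^2.
\end{equation}
If the constant $a$ is large enough, the upper bound on $C$ implies that $\Pi \leq X^{1/2}$. Put $Y = X / \Pi$.

For each $j$, a proportion at least $1/2n$ of the monic polynomials of degree $n$ over $\bF_{p_j}$ with $c_1 = 0$ are irreducible. The primes $p_j$ are $O(\log X)$. So as $f$ ranges over the box $|c_i| \leq Y^{2i}$, the events that $f$ is irreducible modulo $p_j$ are pairwise independent up to errors $O(1/X)$. By Chebyshev's inequality, all but a proportion $O(1/N)$ of the polynomials in this box are irreducible modulo at least $N/4n$ of the $p_j$. If $N_0$ is large enough, there are therefore $\gg Y^D$ elements $f \in \cE$ which have this property and satisfy $\frac{1}{2} \log Y \leq h(f) \leq \log Y$.

Fix one of these. Consider the subgroup of $\bQ^\times / (\bQ^\times)^2$ generated by the $p_j$ modulo which $f$ is irreducible. Those of its elements which are squares in $\bQ_p$ for all $p \in T(f)$ form a subgroup of rank at least $N/4n - 3 |T(f)| \geq \rho$. Their square roots generate a totally real field $L$, in which the primes of $T(f)$ (including 2) split, and in which only primes modulo which $f$ is irreducible can ramify. Thus $L$ is admissible for $f$, and is unramified at the primes dividing $\Delta(f)$.

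We have $h(f) \geq \frac{1}{4} \log X$. By Proposition \ref{prop_lower_bound}, we can apply Theorem \ref{thm_twists} with $\mu = \frac{1}{4} \kappa \log X$. The proportion of exceptional characters is at most $2^{2 + rs - \rho/2^r} = 1/2$, and $2^r \mu > C \log X$. So there is a positive divisor $d$ of $\Pi$ such that the twist $f'$ of $f$ by $d$ has all the properties listed in the theorem.

We have $h(f') \leq h(f) + \frac{1}{2} \log d \leq \log X$, and each $f'$ arises from at most $\Pi$ polynomials $f$. The number of distinct $f'$ is therefore
\[ \gg Y^D / \Pi = X^D / \Pi^{D+1}. \]
In view of (\ref{eqn_Pi}), this proves the theorem, after enlarging $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_C}]
We first check that $s = 1$ is allowed in Theorem \ref{thm_B} when $g = 1$. Bhargava and Shankar construct a family of elliptic curves of positive density in which the root number is equidistributed \cite{BS15b}, and in which the average size of the 2-Selmer group is 3 \cite{BS15a}. Almost all of these curves have no rational 2-torsion, and for such curves the root number is $(-1)^{\dim \Sel_2(E)}$ \cite{Mon96}. If a proportion $x$ of the family has 2-Selmer rank one, then in the limit $\frac{1}{2} + 2x + 8(\frac{1}{2} - x) \leq 3$. Hence $x \geq 1/4$.

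The curves supplied by Theorem \ref{thm_B} have $E(\bQ)[2] = 0$ and $\Sel_2(E) \cong \bZ/2\bZ$. Since the Cassels--Tate pairing is alternating, their $2^\infty$-Selmer groups have corank one. The 2-converse theorem of \cite{OAI26} states that for an elliptic curve over $\bQ$ whose $2^\infty$-Selmer corank is at most one, this corank equals the rank. So these curves have rank one.

Now $H(E)$ lies between two positive constant multiples of $e^{12 h(f)}$. Keeping $C$ fixed in Theorem \ref{thm_B} therefore gives the first part. For the second, take $C = \log X / (a (\log \log X)^2)$. The theorem then gives $\gg X^9$ curves with $H(E) \ll X^{12}$ whose generators have height greater than $(\log X)^2 / (a (\log \log X)^2)$.
\end{proof}

\end{document}
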